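\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\pd}{\partial}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fDb}{\mathfrak{D}_{\beta}}
\newcommand{\qh}{\hat{q}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title[A short construction of the Krall-Jacobi algebras]{A short construction of the Krall-Jacobi commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
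We give a short proof of Iliev's theorem on the commutative algebras of ordinary and partial differential operators attached to Darboux transforms of the Jacobi polynomials. The operator with a prescribed eigenvalue is read off from the inverse of one Casorati matrix, and the eigenvalue equation is a telescoping sum. Only linear algebra and the coefficients of the Jacobi polynomials are needed. The theorem in several variables follows from the same formula by a shift of one parameter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

The Jacobi polynomials are orthogonal, and they are eigenfunctions of a differential operator of order two. Krall \cite{Kr1} asked which orthogonal polynomials have the second property for an operator of higher order, and he found all the examples of order four \cite{Kr2}. Gr\"unbaum and Yakimov \cite{GY} obtained large families of examples by applying Darboux transformations to the Jacobi recurrence. The converse question, whether Darboux transformations account for all the nonclassical examples, is the subject of a recent preprint of Castillo and Shapiro \cite{CS}.

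Each of these families is diagonalized by a whole commutative algebra of operators. Haine \cite{H} conjectured that a polynomial occurs as an eigenvalue whenever its first difference is divisible by the Casorati determinant of the transformation. Iliev \cite[Theorem 4.2]{I} proved this. He also showed that, for transformations at one end of the spectrum, the operators are polynomials in $z\pd_z$ and $z\pd_z^2+(\be+1)\pd_z$. This allowed him to lift them to rotation-invariant partial differential operators \cite[Theorem 5.1]{I}.

Iliev's proof rests on a discrete version of a Wronskian lemma of Reach \cite{R}. The resulting sums are expanded in minors and regrouped in pairs, with cases depending on the number $k$ of Darboux steps modulo $4$. Each pair is then evaluated by a summation lemma for Jacobi polynomials. A second approach, and the closest to ours, is the method of $\cD$-operators of Dur\'an \cite{D} and of Dur\'an and de la Iglesia. It gives an explicit operator whose coefficients are alternating sums of minors. The eigenvalue equation comes from a general theorem \cite[Theorem 3.1]{DI2}, whose proof is completed in \cite[Section 8]{DI1}. That theorem requires the Casorati determinant to be nonzero at all nonnegative integers. It has three further hypotheses, which must be checked separately; the Jacobi case is treated in \cite{DI3}.

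Here we prove both of Iliev's theorems by working with the inverse of the Casorati matrix rather than with its minors. Haine's condition makes this inverse polynomial once it is multiplied by the difference of the eigenvalue. We shift the rows of the product and add them, which gives a row vector $u(t)$. The proof consists of two lemmas about $u$, each a few lines long. It needs no Wronskian identity, no summation lemma, no cases in $k$, and no assumption on the zeros of the determinant.

Several ingredients come from the earlier work. The reflection $t\mapsto-t$ is the involution of \cite{GY} in a centered variable. Formula \eqref{2.4} is the summed form of \cite[(2.9)]{I}, and it is one of the $\cD$-operator formulas of \cite{D}. The form \eqref{4.9} of the operator is that of \cite[Theorem 3.1]{DI2}: expanding the entries of $u$ by Cramer's rule gives, up to sign, the functions called $M_h$ there. The use of harmonic polynomials is taken from \cite{I}. Our contribution is the direct verification in Lemmas \ref{le4.2} and \ref{le4.3}. None of the results of these papers is assumed.

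Section \ref{se2} derives the two formulas for Jacobi polynomials that we need, and Section \ref{se3} defines the transformed polynomials. The one-dimensional theorem is proved in Section \ref{se4} and the multivariate theorem in Section \ref{se5}. In Section \ref{se6} we compute the operators of orders four and six for Krall's polynomials.

\section{Jacobi polynomials and two operators}\label{se2}

Let $\al,\be$ be real numbers such that neither $\be$ nor $\al+\be$ is a negative integer. For real $n$ put
\begin{equation*}
c=\frac{\al+\be+1}{2},\qquad t_n=n+c,\qquad \la_n=n(n+\al+\be+1)=t_n^2-c^2.
\end{equation*}
With $(b)_j=b(b+1)\cdots(b+j-1)$, the Jacobi polynomials in the normalization of \cite{I} are
\begin{equation}\label{2.1}
p_n(z)=p^{\al,\be}_n(z)=\sum_{j=0}^n\gamma_{n,j}z^j,\qquad
\gamma_{n,j}=\frac{(-1)^{n-j}(2c)_{n+j}}{(n-j)!\,j!\,(\be+1)_j},\qquad n\in\Nset_0.
\end{equation}
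The degree of $p_n$ is $n$. We set $p_n=0$ for $n<0$ and $\gamma_{n,j}=0$ for $j>n$.

Let $\fDb$ be the real algebra with unit generated by
\begin{equation*}
D_1=z\pd_z\qquad\text{and}\qquad D_2=z\pd_z^2+(\be+1)\pd_z.
\end{equation*}
We shall use instead the generators
\begin{equation}\label{2.2}
X=D_1+c,\qquad H=X^2-D_2.
\end{equation}
They act on the Jacobi polynomials by
\begin{align}
Hp_n&=t_n^2\,p_n,\label{2.3}\\
Xp_n&=t_np_n+2\sum_{m=0}^{n-1}t_mp_m.\label{2.4}
\end{align}
Indeed, $Xz^j=t_jz^j$ and $D_2z^j=j(j+\be)z^{j-1}$, while \eqref{2.1} gives
\begin{align*}
(j+1)(j+\be+1)\gamma_{n,j+1}&=(t_j^2-t_n^2)\gamma_{n,j},\\
(t_j-t_n)\gamma_{n,j}&=(t_j+t_{n-1})\gamma_{n-1,j}.
\end{align*}
The first relation is \eqref{2.3}. The second says that $(X-t_n)p_n=(X+t_{n-1})p_{n-1}$, and \eqref{2.4} follows by induction on $n$.

\section{Darboux transforms of the Jacobi polynomials}\label{se3}

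Let $\psi(t)$ be a column vector of $k\geq1$ \emph{even} real polynomials. Its Casorati matrix is the $k\times k$ matrix
\begin{equation}\label{3.1}
M(t)=\big[\psi(t-1),\psi(t-2),\dots,\psi(t-k)\big].
\end{equation}
We define a polynomial $\tau_n$ in $n$ by $\tau_{n-1}=\det M(t_n)$. For $n\in\Nset_0$ we define $q_n$ by the determinant of order $k+1$
\begin{equation}\label{3.2}
q_n(z)=\det\begin{bmatrix}
\psi(t_n)&\psi(t_{n-1})&\cdots&\psi(t_{n-k})\\
p_n(z)&p_{n-1}(z)&\cdots&p_{n-k}(z)
\end{bmatrix}.
\end{equation}
Fix $n$. Let $w_r$ be the cofactor of $p_r$ for $n-k\leq r\leq n$, and let $w_r=0$ for all other integers $r$. Then
\begin{equation}\label{3.3}
q_n=\sum_{r}w_rp_r,\qquad \sum_r w_r\psi(t_r)=0,\qquad w_n=(-1)^k\tau_{n-1}.
\end{equation}
The middle relation holds because a determinant with two equal rows is zero.

The Krall-Jacobi polynomials correspond to a particular $\psi$. Let $\al\in\Nset$, $k\leq\al$ and $a=(a_0,\dots,a_{k-1})\in\Rset^k$. For $j=0,\dots,k-1$ put
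\begin{equation}\label{3.4}
\begin{split}
\psi^{(j)}_n={}&\sum_{l=0}^{j}a_{j-l}\frac{(-1)^l(n+1)_l(-n-\al-\be)_l}{l!\,(1-\al)_l}\\
&+\frac{(-1)^j(n+1)_\al(n+\be+1)_\al(-n)_j(n+\al+\be+1)_j}{j!\,\al!\,(1+\al)_j(1+\be)_\al},
\end{split}
\end{equation}
and let $\psi(t)$ have the entries $\psi^{(0)}_{t-c},\dots,\psi^{(k-1)}_{t-c}$. Then $q_n$ and $\tau_n$ are the polynomials defined in \cite[(3.10), (4.4)]{I}. They arise there from $k$ Darboux transformations at $z=1$, but we shall need only the following two properties.

First, this $\psi$ is even. For $n=t-c$ we have
\begin{align*}
(n+1)_l(-n-\al-\be)_l&=(1-c+t)_l(1-c-t)_l,\\
(n+1)_\al(n+\be+1)_\al&=(-1)^\al(1-c+t)_\al(1-c-t)_\al,\\
(-n)_j(n+\al+\be+1)_j&=(c-t)_j(c+t)_j.
\end{align*}

Second, $\det M$ is not the zero polynomial. The entries of $\psi$ have the distinct degrees $2(\al+j)$. After replacing the columns of $M$ by their successive differences, one sees that the leading coefficient of $\det M$ is a nonzero multiple of the Vandermonde determinant of these degrees. In particular, \eqref{3.3} shows that $\deg q_n=n$ for all large $n$.

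\section{The commutative algebras in one variable}\label{se4}

\subsection{The one-dimensional theorem}\label{ss4.1}
Let $\psi$ be given by \eqref{3.4}, and let
\begin{equation}\label{4.1}
\cA^{\al,\be;a}=\big\{f\in\Rset[y]:\ f(\la_{n-k/2})\equiv f(\la_{n-k/2-1})\ \text{ modulo $\tau_{n-1}$ in $\Rset[n]$}\big\}.
\end{equation}
This is an algebra, since congruences can be added and multiplied.

\begin{Theorem}[Iliev {\cite[Theorem 4.2]{I}}]\label{th4.1}
Each $f\in\cA^{\al,\be;a}$ determines a unique operator $B_f\in\fDb$ with
\begin{equation}\label{4.2}
B_fq_n=f(\la_{n-k/2})\,q_n\qquad\text{for all }n\in\Nset_0.
\end{equation}
The map $f\mapsto B_f$ is an isomorphism of $\cA^{\al,\be;a}$ onto a commutative subalgebra $\cD^{\al,\be;a}$ of $\fDb$.
\end{Theorem}

\subsection{Two lemmas}\label{ss4.2}
Fix $f\in\cA^{\al,\be;a}$ and put
\begin{equation*}
\La(t)=f\big((t-k/2)^2-c^2\big),\qquad \rho(t)=\La(t)-\La(t-1),
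\end{equation*}
so that $\La(t_n)=f(\la_{n-k/2})$. All that we shall use about $\psi$ and $\La$ is
\begin{equation}\label{4.3}
\psi(-t)=\psi(t),\qquad \La(k-t)=\La(t),\qquad \det M\text{ is nonzero and divides }\rho.
\end{equation}
By the last property and Cramer's rule, the matrix $\rho(t)M(t)^{-1}$ has polynomial entries. Its rows $g_1(t),\dots,g_k(t)$ satisfy, for $1\leq i,j\leq k$,
\begin{equation}\label{4.4}
g_i(t)\,\psi(t-j)=\begin{cases}\rho(t)&\text{if }j=i,\\ 0&\text{if }j\neq i.\end{cases}
\end{equation}
These are polynomial identities, so they also hold at the zeros of $\det M$. Define the row vector
\begin{equation}\label{4.5}
u(t)=g_1(t+1)+g_2(t+2)+\dots+g_k(t+k).
\end{equation}

\begin{Lemma}\label{le4.2}
The vector $u$ is odd, and $u(t)\psi(t)=\La(-t)-\La(t)$.
\end{Lemma}

\begin{proof}
By \eqref{4.3}, the substitution $t\mapsto k+1-t$ reverses the order of the columns of $M$ and changes the sign of $\rho$. Hence it reverses the order of the rows of $\rho M^{-1}$ and changes their signs. Thus $g_i(-t+i)=-g_j(t+j)$ whenever $i+j=k+1$, and summing over $i$ gives $u(-t)=-u(t)$. By \eqref{4.4},
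\begin{equation*}
u(t)\psi(t)=\sum_{i=1}^k\rho(t+i)=\La(t+k)-\La(t)=\La(-t)-\La(t).\qedhere
\end{equation*}
\end{proof}

\begin{Lemma}\label{le4.3}
Fix $n\in\Nset_0$ and let $w_r$ be as in \eqref{3.3}. For every $m\in\Zset$,
\begin{equation}\label{4.6}
u(t_m)\sum_{r>m}w_r\psi(t_r)=\big(\La(t_m)-\La(t_n)\big)w_m.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{3.3}, both sides vanish unless $n-k\leq m\leq n$. In that range the sum on the left has two expressions,
\begin{equation}\label{4.7}
v=\sum_{r=m+1}^{n}w_r\psi(t_r)=-\sum_{r=n-k}^{m}w_r\psi(t_r).
\end{equation}
Let $1\leq i\leq k$. By \eqref{4.4}, the row $g_i(t_{m+i})$ annihilates $\psi(t_r)$ for $m+i-k\leq r<m+i$, except for $r=m$, where it gives $\rho(t_{m+i})$.

If $m+i>n$, this interval contains every index in the first sum of \eqref{4.7}, so $g_i(t_{m+i})v=0$. If $m+i\leq n$, it contains every index in the second sum, so $g_i(t_{m+i})v=-w_m\rho(t_{m+i})$. Therefore
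\begin{equation*}
u(t_m)v=-w_m\sum_{i=1}^{n-m}\rho(t_{m+i})=\big(\La(t_m)-\La(t_n)\big)w_m.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the one-dimensional theorem}\label{ss4.3}
Since $u$ is odd and $\psi$ is even, we can write
\begin{equation}\label{4.8}
\La(t)+\La(-t)=2h(t^2),\qquad u(t)=2t\,U(t^2),\qquad \psi(t)=\Psi(t^2),
\end{equation}
where $h$ and the entries $U_1,\dots,U_k$ and $\Psi_1,\dots,\Psi_k$ of $U$ and $\Psi$ are polynomials. We take $B_f=P_f(X,H)\in\fDb$, where $P_f$ is the noncommutative polynomial
\begin{equation}\label{4.9}
P_f(X,H)=h(H)-\sum_{j=1}^kU_j(H)\,X\,\Psi_j(H).
\end{equation}
For $r\in\Nset_0$, formulas \eqref{2.3} and \eqref{2.4} give
\begin{equation*}
B_fp_r=\Big(h(t_r^2)-\tfrac12u(t_r)\psi(t_r)\Big)p_r-\sum_{m=0}^{r-1}u(t_m)\psi(t_r)\,p_m.
\end{equation*}
The coefficient of $p_r$ is $\La(t_r)$, by Lemma \ref{le4.2}. Multiply by $w_r$, sum over $r\geq0$ and apply Lemma \ref{le4.3}:
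\begin{equation}\label{4.10}
B_fq_n=\sum_{m\geq0}\Big(\La(t_m)w_m-u(t_m)\sum_{r>m}w_r\psi(t_r)\Big)p_m=\La(t_n)\,q_n.
\end{equation}
This is \eqref{4.2}.

A nonzero ordinary differential operator has a finite-dimensional kernel in $\Rset[z]$, and $\deg q_n=n$ for large $n$. Hence \eqref{4.2} determines $B_f$, and it follows that $f\mapsto B_f$ is a homomorphism of algebras. If $B_f=0$, then $f(\la_{n-k/2})=0$ for all large $n$, so $f=0$. \qed

\medskip

The parameters $\al$ and $\be$ appear neither in the conditions \eqref{4.3} nor in the construction of $P_f$ from $\psi$ and $\La$. We have therefore proved \eqref{4.10} for every pair $\psi,\La$ satisfying \eqref{4.3} and, independently, for all parameters allowed in Section \ref{se2}. In particular we may keep $\psi$, $\La$ and $P_f$ fixed, and replace $\be$ by $\be+s$ in Section \ref{se2} and in \eqref{3.2}. This changes $t_n$ to $t_{n+s/2}$, and \eqref{4.10} reads as follows.

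\begin{Proposition}\label{pr4.4}
For $n,s\in\Nset_0$ let
\begin{equation}\label{4.11}
\qh_{n,s}(z)=\det\begin{bmatrix}
\psi(t_{n+s/2})&\cdots&\psi(t_{n-k+s/2})\\
p^{\al,\be+s}_n(z)&\cdots&p^{\al,\be+s}_{n-k}(z)
\end{bmatrix},
\end{equation}
and put $X_s=X+s/2$ and $H_s=X_s^2-(D_2+s\pd_z)$. Then, for every $f\in\cA^{\al,\be;a}$,
\begin{equation*}
P_f(X_s,H_s)\,\qh_{n,s}=f(\la_{n+(s-k)/2})\,\qh_{n,s}.
\end{equation*}
\end{Proposition}

\section{The commutative algebras in several variables}\label{se5}

\subsection{Notation}\label{ss5.1}
Let $x\in\Rset^d$ and $\be=d/2-1$. For each $s\in\Nset_0$ choose a basis $\{Y^s_j\}_{1\leq j\leq\sigma_s}$ of the homogeneous harmonic polynomials of degree $s$. We use the following classical fact \cite[Chapter IV, Section 2]{SW}: the products
\begin{equation}\label{5.1}
\|x\|^{2i}\,Y^{n-2i}_j(x),\qquad 0\leq i\leq n/2,\quad 1\leq j\leq\sigma_{n-2i},
\end{equation}
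form a basis of the homogeneous polynomials of degree $n$.

Consider the rotation-invariant operators
\begin{equation*}
\bD_1=\tfrac12\,x\cdot\nabla_x,\qquad \bD_2=\tfrac14\,\Delta_x.
\end{equation*}
We have $[D_2,D_1]=D_2$ and $[\bD_2,\bD_1]=\bD_2$. So the monomials $D_1^iD_2^j$ and $\bD_1^i\bD_2^j$ span the algebras generated by the two pairs, and they multiply by the same rules. Each family of monomials is linearly independent, because the principal symbols, which are proportional to $(z\zeta)^i(z\zeta^2)^j$ and $(x\cdot\xi)^i\|\xi\|^{2j}$ respectively, have distinct bidegrees. Hence $D_1\mapsto\bD_1$, $D_2\mapsto\bD_2$ extends to an injective homomorphism $\iota$ on $\fDb$.

\subsection{The partial differential operators and their eigenfunctions}\label{ss5.2}
By Theorem \ref{th4.1},
\begin{equation*}
\cK^d(\al;a)=\iota\big(\cD^{\al,d/2-1;a}\big)
\end{equation*}
is a commutative algebra of rotation-invariant partial differential operators, isomorphic to $\cA^{\al,d/2-1;a}$. For $n\in\Nset_0$ and $i,j$ as in \eqref{5.1}, put
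\begin{equation*}
Q_{n,i,j}(x)=\qh_{i,n-2i}(\|x\|^2)\,Y^{n-2i}_j(x).
\end{equation*}

\begin{Theorem}[Iliev {\cite[Theorem 5.1]{I}}]\label{th5.1}
For all $f\in\cA^{\al,d/2-1;a}$ and all $n,i,j$,
\begin{equation}\label{5.2}
\iota(B_f)\,Q_{n,i,j}=f(\la_{(n-k)/2})\,Q_{n,i,j}.
\end{equation}
The polynomials $Q_{n,i,j}$ are a basis of $\Rset[x]$ if and only if
\begin{equation}\label{5.3}
\tau_{n/2-1}\neq0\qquad\text{for all }n\in\Nset_0.
\end{equation}
\end{Theorem}

\begin{proof}
Let $s=n-2i$ and $Y=Y^s_j$. Since $\Delta_xY=0$ and $x\cdot\nabla_xY=sY$, the product rule gives
\begin{align*}
\bD_1\big(\|x\|^{2l}Y\big)&=(l+s/2)\,\|x\|^{2l}Y,\\
\bD_2\big(\|x\|^{2l}Y\big)&=l(l+\be+s)\,\|x\|^{2l-2}Y.
\end{align*}
Thus the map $p(z)\mapsto p(\|x\|^2)Y(x)$ intertwines $X_s$ with $\iota(X)$ and $H_s$ with $\iota(H)$. It therefore intertwines $P_f(X_s,H_s)$ with $\iota(B_f)$, and \eqref{5.2} is Proposition \ref{pr4.4} for $\qh_{i,s}$.

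The cofactor of $p_i^{\al,\be+s}$ in $\qh_{i,s}$ is $(-1)^k\tau_{i+s/2-1}=(-1)^k\tau_{n/2-1}$. Hence
\begin{equation*}
Q_{n,i,j}=C_{n,i}\,\tau_{n/2-1}\,\|x\|^{2i}Y^{n-2i}_j+\text{terms of degree less than }n,
\end{equation*}
with $C_{n,i}\neq0$. So the $Q_{n,i,j}$ are obtained from the basis \eqref{5.1} by a triangular matrix, and \eqref{5.3} says exactly that its diagonal entries are nonzero.
\end{proof}

\begin{Remark}\label{re5.2}
Condition \eqref{5.3} is not displayed in \cite{I}. It is equivalent to the linear independence of $\{\qh_{i,s}\}_{i\geq0}$ for each $s$, which is used in the proof given there, and it cannot be dropped. For example, if $d=2$, $\al=k=1$ and $a_0=-1/4$, then $\tau_n=(n+1)^2-1/4$ and $Q_{1,0,j}=0$. Theorem \ref{th4.1} and equation \eqref{5.2} hold without this condition.
\end{Remark}

\section{An example: Krall's polynomials}\label{se6}

Let $\al=k=1$ and put $b=a_0(\be+1)$ and $\nu=b-\be^2/4$. Then
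\begin{equation*}
c=\frac{\be}{2}+1,\qquad \psi(t)=\frac{t^2+\nu}{\be+1},\qquad u(t)=\frac{\La(-t)-\La(t)}{\psi(t)}.
\end{equation*}
The conditions \eqref{4.3} say that $\La$ is a polynomial in $\theta=t^2-t+\nu$ whose odd part in $t$ is divisible by $t^2+\nu$. The odd parts of $\theta^2$ and $\theta^3+\nu\theta$ are
\begin{equation*}
-2t(t^2+\nu)\qquad\text{and}\qquad -t\big(3(t^2+\nu)+1\big)(t^2+\nu),
\end{equation*}
so both are admissible. With $J=H+\nu$, formula \eqref{4.9} gives the corresponding operators of orders four and six:
\begin{align*}
L_4&=J^2+J-\nu-2XJ,\\
L_6&=J^3+3J^2-2\nu J-(3J+1)XJ.
\end{align*}
Substituting \eqref{2.2} and using $XD_2=D_2(X-1)$, we find
\begin{equation*}
L_4=\Big(D_1^2+(\be+1)D_1+b+\frac{\be}{2}\Big)^2-2D_2\big(D_1^2+\be D_1+b+1\big)+D_2^2.
\end{equation*}
Up to an additive constant, this is Krall's operator \cite{Kr2} in the form \cite[(6.6)]{I}. For $\be=d/2-1$, the same two formulas with
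\begin{equation*}
X=\tfrac12\,x\cdot\nabla_x+\tfrac{d+2}{4},\qquad J=X^2-\tfrac14\Delta_x+\nu
\end{equation*}
give commuting partial differential operators in $\cK^d(1;a_0)$.

\end{document}
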